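# BOSTON'S CASES OF THE FONTAINE-MAZUR CONJECTURE, VIA THE NORM.

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We deduce Boston's theorem on unramified pro-$p$ extensions with self-similar Galois group from a single norm identity. In a separate complement, we show that its group-theoretic hypothesis is automatic when the degree of the cyclic extension divides $p-1$.

## 0. Introduction.

Everywhere unramified pro-$p$ extensions of a number field can be infinite, by the theorem of Golod and Shafarevich. Fontaine and Mazur [4] predict that their Galois groups are then never $p$-adic analytic. On passing to an open subgroup, the prediction takes the following form.

**Conjecture.** (Fontaine, Mazur) No infinite uniform pro-$p$ group is the Galois group of an everywhere unramified extension $L/K$ of a number field $K$.

Boston [2], [3] proved this when $L$ is Galois over a subfield $F$ of $K$ such that $K/F$ is cyclic and $p$ divides neither $n=[K:F]$ nor the class number of $F$. The main theorem of [3] covers, more generally, every self-similar group $G$ satisfying a condition $H(G,n)$. His plan is to produce a fixed-point-free automorphism of $G$, conclude that $G$ is solvable, and contradict the finiteness of class numbers. The proof is expounded for uniform groups in [1, §4]. Hajir and Maire [5, §1.1] outline it in the order used here, starting from the abelian quotient. Wingberg [12, Proposition 2.1] has a short argument for an involution acting on a powerful group.

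We keep Boston's plan and his final step, and simplify the construction of the automorphism. In [3] that construction has three parts:

(a) the profinite Schur-Zassenhaus theorem splits $\mathrm{Gal}(L/F)\to\mathrm{Gal}(K/F)$;

(b) a minimal counterexample argument moves a supposed fixed point into an abelian quotient of $G$;

(c) that fixed point is turned into an unramified extension of $F$ of degree $p$. Written out, this means passing from invariants to coinvariants, descending from $K$ to $F$, and checking the primes that ramify in $K/F$.

We replace all three by one identity, which expresses the classical fact that the product of the conjugates of an ideal of $K$ comes from $F$. No splitting theorem is used and no extension of $F$ is constructed. An arbitrary lift of a generator of $\mathrm{Gal}(K/F)$ does the job.

Section 1 contains the whole proof. Section 2, which it does not use, verifies $H(G,n)$ for $n\mid p-1$.

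## 1. The Main Theorem.

We begin with the two notions from [3] that appear in the statement.

**Definition.** A nontrivial pro-$p$ group $G$ is *self-similar* if it has open characteristic subgroups $G=G_1\ge G_2\ge\cdots$, with trivial intersection and abelian factors $G_i/G_{i+1}$, and there are isomorphisms $\phi_i:G_{i-1}/G_i\to G_i/G_{i+1}$ $(i\ge2)$ equivariant for all continuous automorphisms of $G$.

Such a group is infinite, since its factors all have the same order. Nontrivial uniform groups are examples, with $\phi_i$ induced by $x\mapsto x^p$.

**Definition.** The condition $H(G,n)$ says that the finite quotients of $G$ admitting a fixed-point-free automorphism of order $n$ have bounded derived length.

*Remarks.* (i) "Of order $n$" means that the $n$th power is the identity. This is how the condition is applied in [3], where $\mathrm{Gal}(K/F)$ need not act faithfully. Likewise, "everywhere unramified" includes the infinite places.

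(ii) The only result we quote is Artin reciprocity in the unramified case [10, Chapters X, XI]. If $M$ is an everywhere unramified abelian extension of a number field $E$, then the Artin map induces a surjection $\mathrm{Cl}(E)\to\mathrm{Gal}(M/E)$; in particular $M/E$ is finite. If $\sigma$ is an automorphism of $M$ preserving $E$, and the ideal $\mathfrak a$ maps to $x$, then $\sigma(\mathfrak a)$ maps to $\sigma x\sigma^{-1}$.

**Theorem 1.** (Boston [3, Theorem 1]) Let $K/F$ be a cyclic extension of number fields of degree $n$, and let $p$ be a prime dividing neither $n$ nor the class number $h(F)$. Then $K$ has no everywhere unramified pro-$p$ extension $L$, Galois over $F$, for which $G=\mathrm{Gal}(L/K)$ is self-similar and satisfies $H(G,n)$.

*Proof of Theorem 1.* Given such an $L$, let $\sigma\in\mathrm{Gal}(L/F)$ be any lift of a generator of $\mathrm{Gal}(K/F)$, acting on $G$ by conjugation. For an ideal $\mathfrak a$ of $K$, the product $\mathfrak a\,\sigma(\mathfrak a)\cdots\sigma^{n-1}(\mathfrak a)=N_{K/F}(\mathfrak a)\mathcal O_K$ has principal $h(F)$th power, so the Artin map sends it to $1$ in the $p$-group $G/G_2$. Therefore

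$$x\,\sigma(x)\cdots\sigma^{n-1}(x)=1\tag{$*$}$$

for all $x$ in $G/G_2$ and hence, by means of the $\phi_i$, for all $x$ in every factor $G_i/G_{i+1}$.

If $\sigma(x)=x$, then $(*)$ reads $x^n=1$, so $x=1$. Thus $\sigma$ is fixed-point-free on every factor. It is then fixed-point-free on $G$ and on each $G/G_m$, since a nontrivial element of any of these groups has a nontrivial image in some factor. In particular $\sigma^n=1$, because $\sigma^n$ lies in $G$ and commutes with $\sigma$.

Now $H(G,n)$ bounds the derived lengths of the $G/G_m$, so the closed derived series of the infinite group $G$ reaches $1$. Its last open term $U$ has infinite abelianization. This gives the number field $L^U$ an infinite unramified abelian extension, which is impossible. $\square$

*Remark.* The proof also gives the tamely ramified variant noted in [3]. Let $L/K$ be unramified outside a finite set $S$ of places not above $p$, and let $\mathfrak m$ be the product of the places of $F$ below $S$. Replace $h(F)$ by the ray class number of $F$ modulo $\mathfrak m$, and take $\mathfrak a$ prime to $\mathfrak m$. The corresponding power of $N_{K/F}(\mathfrak a)$ has a generator $\equiv1\bmod\mathfrak m$, so its Artin symbol is trivial by tameness, and $(*)$ follows. The last step then uses the finiteness of ray class groups.

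## 2. Complements.

The condition $H(G,n)$ is known when $n$ is prime [6], when $n=4$ [8], and when $G$ has finite rank [11]. Whether it always holds is an open problem [7, §1], although Kreknin [9] proved the analogue for Lie rings. When $n\mid p-1$, his induction can be carried out in the group itself. The induction scheme below is Kreknin's. What we add is the lifting argument that transfers it to groups, which we have not found in the literature.

**Theorem 2.** Let $n$ divide $p-1$. A finite $p$-group $P$ with a fixed-point-free automorphism $\sigma$ satisfying $\sigma^n=1$ has derived length at most $2^{n-1}-1$. Hence $H(G,n)$ holds for every pro-$p$ group $G$.

*Proof.* All subgroups and sections below are $\sigma$-invariant. Fix a primitive $n$th root of unity $\omega\in\mathbf Z_p$, and say that $x$ has *weight* $j$ if $\sigma(x)=x^{\omega^j}$. The only element of $P$ of weight $0$ is $1$. An abelian section is the direct product of its parts of weights $0,\dots,n-1$, with projections $e_j=\frac1n\sum_{i=0}^{n-1}\omega^{-ij}\sigma^i$.

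(1) *An element $\bar x$ of weight $j$ in $Q/N$ lifts to an element of weight $j$ in $Q$.*

By lifting in stages along $N\ge[N,Q]\ge[N,Q,Q]\ge\cdots$, we may assume that $N$ is central. The preimage of $\langle\bar x\rangle$ is then abelian and invariant, and we apply $e_j$ to any lift.

For $Q\le P$ and $0\le k\le n-1$, let $W_k(Q)$ be the subgroup generated by the elements of $Q$ of weights $1,\dots,k$. Thus $W_0(Q)=1$. By (1), $W_{n-1}(Q)$ maps onto $Q/Q'$, so it equals $Q$.

(2) *Let $1\le k\le n-1$, $R=W_k(Q)$ and $T=W_{k-1}(Q)$. Then $W_k(R')\le T$.*

Write $R=R_1\ge R_2\ge\cdots$ for the lower central series of $R$, and let $m\ge 2$. By (1) and the bilinearity of commutation, the weight $k$ part of $R_m/R_{m+1}$ is generated by the classes of commutators $[u,v]$, where $v\in R$ has weight $j$ with $1\le j\le k$, and $u\in R_{m-1}$ has weight $k-j$. If $j=k$, then $u=1$. If $j<k$, then $u,v\in T$. So this weight $k$ part lies in $TR_{m+1}/R_{m+1}$.

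To prove (2) it suffices to show that each $x\in R'$ of weight $k$ lies in $T$. Certainly $x\in TR_2$. If $x\in TR_m$, then (1), applied to $T\to TR_m/R_m$, gives $y\in T$ of weight $k$ with $y^{-1}x\in R_m$. Modulo $R_{m+1}$, the elements $x$ and $y$ commute, so $y^{-1}x$ has weight $k$ there. By the previous paragraph, $x\in TR_{m+1}$. As $R$ is nilpotent, induction gives $x\in T$.

(3) *For all $Q\le P$, the derived subgroup $Q^{(d_k)}$ lies in $W_k(Q)$, where $d_k=2^{n-1-k}-1$.*

This holds for $k=n-1$. Assume it for some $k\ge1$ and put $R=W_k(Q)$. Applying it to both $Q$ and $R'$, and then using (2), we obtain

$$Q^{(2d_k+1)}\le (R')^{(d_k)}\le W_k(R')\le W_{k-1}(Q).$$

Since $2d_k+1=d_{k-1}$, this proves (3). The theorem is the case $k=0$, $Q=P$. $\square$

**Corollary.** If $n$ divides $p-1$, the hypothesis $H(G,n)$ may be deleted from Theorem 1.

*Example.* Let $p\nmid h(F)$ and $K=F(\zeta_p)$. No everywhere unramified pro-$p$ extension of $K$ that is Galois over $F$ has self-similar Galois group. The case $F=\mathbf Q$ is the second example following Theorem 1 of [3]. It relies on $H(G,p-1)$, which for $p\ge7$ and general $G$ is not among the cases listed there, and which Theorem 2 supplies.
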